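\documentclass[11pt]{article}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OM}{\textsc{OneMax}}
\newcommand{\BV}{\textsc{BinVal}}
\newcommand{\DBV}{\textsc{DynBV}}

\title{Tight Runtime Bounds and Border Thresholds for the Compact Genetic Algorithm under Genetic Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compact genetic algorithm optimises a function of $n$ bits by moving $n$ frequencies in steps of size $1/K$ between the borders $\chi/n$ and $1-\chi/n$. For $K$ below $\sqrt n$, genetic drift sends many frequencies to the wrong border, and the order of the runtime has been unknown even for \OM. We prove that, with the standard borders $\chi=1$, the expected runtime on \OM\ is $\Theta(n\sqrt K+n\log n)$ for all $C\log n\le K\le\sqrt n$. This improves the lower bound of Lengler, Sudholt and Witt, supplies a matching upper bound, and confirms the bimodal dependence on $K$ that they suggested. In the same range we determine which borders allow a runtime of $O(nK)$ on larger classes of functions. The threshold is $\chi=\log 2$ for linear functions, $\chi=1$ for Dynamic \BV, and $\chi=0.639\ldots$ for adaptively chosen monotone functions. Above each threshold the worst-case runtime is superpolynomial. In particular the standard algorithm fails on \BV, and a conjecture of Florescu, Kaufmann, Lengler and Schaller on Dynamic \BV\ is false for the standard borders but true for every fixed $\chi<1$.
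\end{abstract}

\section{Introduction}

Estimation-of-distribution algorithms optimise a function by sampling from a probability distribution and moving that distribution towards the better samples. The simplest of them is the compact genetic algorithm (cGA) of Harik, Lobo and Goldberg \cite{HLG}. It keeps a frequency for each of $n$ bits, samples two strings, and shifts the frequencies by $1/K$ towards the fitter one. Each frequency resembles an allele frequency in a finite population under selection. When $K$ is small, chance alone carries many frequencies in the wrong direction, an effect known as genetic drift. To allow recovery, the frequencies are confined to $[\chi/n,1-\chi/n]$, the standard choice being $\chi=1$.

The basic test problem is $\OM(x)=\sum_i x_i$. Following work of Droste \cite{Droste} on the algorithm without borders, Sudholt and Witt \cite{SW} proved that the expected runtime is $\Theta(K\sqrt n)$ for polynomial $K\ge C\sqrt n\log n$, where genetic drift is negligible. They also proved the lower bound $\Omega(K\sqrt n+n\log n)$ for all polynomial $K$. Lengler, Sudholt and Witt \cite{LSW} obtained the lower bound $\Omega(nK^{1/3}+n\log n)$ for $K=O(\sqrt n/\log^2n)$, and suggested that the runtime is bimodal in $K$, with a second optimum at $K=\Theta(\log n)$. Comparable upper bounds were missing in this regime. The bound $O(n\log n)$ for logarithmic population sizes is known for a related algorithm, the UMDA \cite{DLN,WittUMDA}, but \cite{FKLS} records that it has not been proved for the cGA. Completing the picture for \OM\ is raised as an open problem in \cite{KW}; see also \cite[Section 2.2]{Doerr}.

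Our main result, Theorem \ref{main}, gives the order of the expected runtime on \OM:
\[
\E T=\Theta\bigl(n\sqrt K+n\log n\bigr),\qquad C\log n\le K\le\sqrt n .
\]
The runtime is therefore of order $n\log n$ for $C\log n\le K\le\log^2n$ and rises to $n^{5/4}$ at $K=\sqrt n$. By \cite{SW} it is back at $n\log n$ for $K=C\sqrt n\log n$. We believe that the exponent $1/2$ was anticipated heuristically in \cite{LSW}, and we claim only its proof.

Less is known about other functions under genetic drift. The bounds of order $nK$ for linear functions in \cite{Droste,WittDomino} concern large $K$. The closest result is due to Florescu, Kaufmann, Lengler and Schaller \cite{FKLS}. For Dynamic \BV\ (\DBV) they proved a runtime of $O(n\log^{16}n)$, using $K=\Theta(\log^2n)$ and borders at distance $1/(n\log^7n)$ from $0$ and $1$. They conjectured that the optimal runtime is $O(n\log n)$ and that it is attained with the standard borders. We show that $O(n\log n)$ is attained for every fixed $\chi<1$, but that for $\chi=1$ it is attained for no polynomial $K$. We also locate the corresponding thresholds for all linear functions and for adaptively chosen monotone functions.

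Several ingredients come from earlier work. The description of a frequency as a random walk whose bias is governed by the sampling variance is from \cite{SW,LSW,WittUMDA}. We use the variable and negative drift methods surveyed in \cite{Lengler}, and Doerr \cite{Doerr} has applied negative drift to the sum of the frequencies. The value $\log2$ is familiar as the error threshold for binary tournament selection \cite{Lehre}. Our treatment of \OM\ rests on a classical fact of population genetics, visible for instance in \cite{SH}: the density $1/(p(1-p))$ is preserved by selection of any strength. We turn this fact into a lower bound on the sampling variance that does not depend on the history of the bias.

The article is organised as follows. Section \ref{criteria} gives general criteria for fast and for slow optimisation and deduces the three thresholds. Section \ref{onemax} treats \OM, and Section \ref{discussion} discusses what remains open. The two criteria are proved in Appendices \ref{appA} and \ref{appB}.

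\section{Drift criteria for monotone functions}\label{criteria}

Fix $\chi>0$ and put $\eps=\chi/n$. The state of the cGA is a vector $p\in[\eps,1-\eps]^n$. Unless stated otherwise, it starts at the \emph{uniform state} $(\frac12,\dots,\frac12)$. In iteration $t$ the algorithm samples independent strings $x,y\in\{0,1\}^n$, with independent bits of means $p_i$. It sets $\xi=x-y$ if $f_t(x)\ge f_t(y)$, and $\xi=y-x$ otherwise. It then replaces $p$ by $p+\xi/K$, truncated to $[\eps,1-\eps]$ in each coordinate.

We assume that $f_t$ is \emph{strictly monotone}: changing a $0$ to a $1$ strictly increases its value. The function $f_t$ may be random and may depend on the past, but given the past it is independent of $(x,y)$. The \emph{runtime} $T$ is the number of iterations until $x$ or $y$ equals $(1,\dots,1)$, and we let the process continue after that. We call $f_t$ \emph{lexicographic} if it compares two strings by the first position at which they differ, in some ordering of the positions. A fixed ordering gives \BV, and a new uniformly random ordering in each iteration gives \DBV.

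As is customary (see \cite[Section 2.1]{Doerr}), we assume that $L=(1-2\eps)K$ is a positive even integer. We write
\[
p_i=\eps+\frac{j_i}{K},\qquad 1-p_i=\eps+\frac{d_i}{K},\qquad j_i+d_i=L,
\]
and let $\cB=\{i:j_i=0\}$ and $\cT=\{i:d_i=0\}$ be the sets of bits at the bottom and top borders. With $v_*=\eps(1-\eps)$, put
\[
v_i=p_i(1-p_i)=v_*+\frac{j_id_i}{K^2},\qquad V=\sum_iv_i .
\]
The set $\cD=\{i:x_i\ne y_i\}$ contains each $i$ independently with probability $2v_i$. In particular $\P(|\cD|<6)\to0$ as $V\to\infty$, by Chebyshev's inequality.

Throughout, $n$ is sufficiently large, so that $L\ge K/2$. Logarithms are natural. The symbol $\Delta$ denotes the change in one iteration, and expectations of such changes are conditional on the past. The positive constants $c,C$ may change from line to line, and never depend on $n$, $K$ or the functions $f_t$.

We begin with two facts about a single iteration. Condition on $f_t$, on $\cD$ and on the common bits of $x$ and $y$. Then $\zeta=x-y$ is uniform on $\{-1,1\}^{\cD}$. Let $s(\zeta)\in\{-1,0,1\}$ be the sign of $f_t(x)-f_t(y)$, and let $I_i$ be the conditional mean of $s(\zeta)\zeta_i$, for $i\in\cD$.

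\begin{lem}\label{influence}
We have $I_i\in[0,1]$. If $|\cD|\ge6$ and $I_\iota$ is the largest of the $I_i$, then $\sum_{i\ne\iota}I_i\ge2(1-I_\iota)$. In particular $\sum_iI_i\ge1$ in that case.
\end{lem}

\begin{proof}
Changing $\zeta_i$ from $-1$ to $1$ strictly increases $f_t(x)-f_t(y)$. So $s$ is odd and non-decreasing, and no two of its zeros are neighbours. Let $D_is$ be half the increment of $s$ in direction $i$. It takes values in $\{0,\frac12,1\}$, has mean $I_i$, and equals $\frac12$ with probability $2\pi_0$, where $\pi_0=\P(s=0)$. An odd function has Fourier coefficients only on sets of odd size, and those on singletons are the $I_i$. The standard formula for total influence \cite[Chapter 2]{OD} therefore gives
\[
\sum_iI_i-\frac{|\cD|\pi_0}{2}=\sum_i\E(D_is)^2=\sum_{A}|A|\,\hat s(A)^2\ge3(1-\pi_0)-2\sum_iI_i^2 .
\]
For $|\cD|\ge6$ we obtain $\sum_iI_i\ge3-2\sum_iI_i^2$. Let $a=I_\iota$, let $b$ be the second largest of the $I_i$, and let $J=\sum_{i\ne\iota}I_i$. Then $\sum_iI_i^2\le a^2+bJ$, whence $J(1+2b)\ge(1-a)(3+2a)$. Also $a+b\le\E|\zeta_i+\zeta_k|=1$ for $i\ne k$, so $b\le\min\{a,\frac12\}$ and $2(1+2b)\le3+2a$. The claim follows.
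\end{proof}

Define the \emph{bias} of bit $i$ by $\delta_i=\E[I_i\mid i\in\cD]$. Ties contribute nothing to $\E\xi_i$, by symmetry, so
\begin{equation}\label{bias}
\P(\xi_i=\pm1)=v_i(1\pm\delta_i),\qquad \delta_i\ge\prod_{k\ne i}(1-2v_k)\ge16^{-V}.
\end{equation}
The lower bound holds because $I_i=1$ when $\cD=\{i\}$. For lexicographic functions $I_i$ indicates the first position in $\cD$, so that $\sum_i2v_i\delta_i=\P(\cD\neq\emptyset)\le1$.

The coordinates of $\xi$ are dependent, but additive functionals still fluctuate as if they were independent.

\begin{lem}\label{fluct}
Let $X=\sum_ig_i(\xi_i)$, where $g_i(0)=0$ and $|g_i|\le a_i$, and put $\Sigma^2=\sum_iv_ia_i^2$. Then $\operatorname{Var}X\le4\Sigma^2$, and
\[
\log\E e^{\theta X}\le\theta\,\E X+13\,\theta^2\Sigma^2\qquad\text{whenever }|\theta|\max_ia_i\le1 .
\]
\end{lem}

\begin{proof}
The vector $\zeta=x-y$ has independent symmetric coordinates, and $\xi\in\{\zeta,-\zeta\}$. Hence $\E F(\xi)\le2\E F(\zeta)$ for every $F\ge0$. Let $X'=\sum_ig_i(\zeta_i)$ and $\mu=\E X'$. Then $\E(X-\mu)^2\le2\operatorname{Var}X'\le4\Sigma^2$.

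Put $r=\theta^2\Sigma^2$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ gives $\E e^{\theta(X'-\mu)}\le e^{2r}$. If $r\le1$, we compare the means of the non-negative function $e^u-1-u$ and obtain
\[
\E e^{\theta(X-\mu)}\le1+\theta(\E X-\mu)+2(e^{2r}-1)\le1+\theta(\E X-\mu)+13r .
\]
If $r>1$, we use $\E e^{\theta(X-\mu)}\le2e^{2r}$ and $|\theta(\E X-\mu)|\le2\sqrt r\le2r$.
\end{proof}

Given fixed weights $w_i\ge1$, we measure the distance to the optimum by $Z=\sum_iw_id_i$. Put $\omega_i=w_i/2$ for $i\in\cT$ and $\omega_i=w_i$ otherwise. By \eqref{bias},
\begin{align}
\E\Delta Z&=-\sum_i2w_iv_i\delta_i+v_*\sum_{i\in\cT}w_i(1+\delta_i)-v_*\sum_{i\in\cB}w_i(1-\delta_i)\label{drift1}\\
&=-\E\sum_{i\in\cD}\omega_iI_i+v_*\sum_{i\in\cT}w_i-v_*\sum_{i\in\cB}w_i(1-\delta_i).\label{drift2}
\end{align}
Our first criterion says that it suffices to check the sign of this drift when the sampling variance $V$ is large.

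\begin{thm}\label{fast}
Fix $\chi>0$, $\eta\in(0,1]$ and $V_0\ge1$. There are constants $C_0,B_0,C$ with the following property. Let $C_0\log n\le K\le\sqrt n$ and $w_i\in[1,2]$, and suppose that $\E\Delta Z\le-\eta$ whenever $V\ge V_0$. Then, from any initial state and for every integer $B\in[B_0,\sqrt K]$,
\[
\E T\le C\Bigl(\frac{(Z_0+n)K}{B^2}+nB\log K+n\log n\Bigr).
\]
In particular, taking $B=\lfloor\sqrt K\rfloor$ gives $\E T=O(nK)$.
\end{thm}

\noindent The proof is in Appendix \ref{appA}. The second criterion works in the opposite direction, and is proved in Appendix \ref{appB}.

\begin{thm}\label{slow}
Let every $f_t$ be lexicographic and let $w_i\in[1,e^\chi]$. Let $0\le\lambda\le1/K$, $0<\mu\le1/K$ and $0<z\le nK/4$. Suppose that
\begin{equation}\label{slowcond}
\E\Delta Z+\lambda\bigl(2V-(2+6\chi)K\bigr)\ge\mu V\qquad\text{whenever }Z\le z .
\end{equation}
Then $\P(T\le t)\le Ct^2e^{-c\mu z}$ for all $t\ge1$.
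\end{thm}

\begin{remark}\label{rem}
(a) Suppose that $\E\Delta Z\ge\eta-C(1+Z)/n$ for a constant $\eta>0$. Then \eqref{slowcond} holds with $\lambda=\mu=\beta/K$ and $z=\beta n$, for a small constant $\beta$. Hence $\P(T\le e^{cn/K})\le Ce^{-cn/K}$.

(b) For lexicographic functions and unit weights, $\E\Delta Z\ge-1-\chi$ and $\operatorname{Var}\Delta Z\le n$. By Doob's inequality, $Z$ stays above $nL/4$ for $cnK$ iterations with probability $1-O(1/K)$. In such states the optimum is sampled with probability at most $2e^{-n/8}$. Thus $T\ge cnK$ with probability $1-o(1)$, for every polynomial $K\to\infty$.
\end{remark}

\subsection{Three border thresholds}

We now apply the criteria. We call $K$ \emph{moderate} if $C_0\log n\le K\le\sqrt n$, where $C_0$ is a sufficiently large constant depending on $\chi$. For moderate $K=\Theta(\log n)$, each upper bound below is $O(n\log n)$. We will often use that $n-|\cT|\le Z$.

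\begin{corr}[Linear functions]\label{linear}
If $\chi<\log2$ and $K$ is moderate, then $\E T=O(nK)$ on every function $f(x)=\sum_ia_ix_i$ with positive coefficients. If $\chi>\log2$, and in particular for the standard borders, then on \BV\ we have $\P(T\le e^{cn/K})\le Ce^{-cn/K}$ for every $K$.
\end{corr}

\begin{proof}
Order the bits so that $a_1\ge\dots\ge a_n$. Put
\[
w_i=(1+v_*)^{i-1}\le e^\chi,\qquad F_i=\prod_{k<i}(1-2v_k),\qquad\iota=\min\cD .
\]
Exchanging two coordinates shows that $I_\iota$ is the largest of the $I_i$. We claim that
\begin{equation}\label{first}
\sum_{i\in\cD}\omega_iI_i\ge\omega_\iota\qquad\text{if }|\cD|\ge6 .
\end{equation}
Indeed $\omega_i\ge w_\iota/2$ on $\cD$. By Lemma \ref{influence}, the sum is at least $w_\iota/2$ if $\iota\in\cT$, and at least $w_\iota I_\iota+w_\iota(1-I_\iota)$ otherwise. For \BV\ the two sides of \eqref{first} are equal for every non-empty $\cD$.

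Since $\P(\iota=i)=2v_iF_i=F_i-F_{i+1}$, we have
\[
G:=-\E[\omega_\iota;\cD\ne\emptyset]+v_*\sum_{i\in\cT}w_i=-\sum_iw_i(F_i-F_{i+1})+v_*\sum_{i\in\cT}w_i(1+F_i).
\]
Summation by parts gives $\sum_iw_i(F_i-F_{i+1})=1-w_{n+1}F_{n+1}+v_*\sum_iw_iF_i+O(1/n)$. Also $v_*\sum_iw_i=e^\chi-1+O(1/n)$. Therefore
\[
G=e^\chi-2+w_{n+1}F_{n+1}-v_*\sum_{i\notin\cT}w_i(1+F_i)+O(1/n).
\]
As $F_{n+1}=\P(\cD=\emptyset)$, equations \eqref{drift2} and \eqref{first} yield
\[
\E\Delta Z\le e^\chi-2+2e^\chi\,\P(|\cD|<6)+O(1/n),
\]
so Theorem \ref{fast} applies when $\chi<\log 2$. For \BV\ we get $\E\Delta Z\ge e^\chi-2-C(1+Z)/n$, and Remark \ref{rem}(a) applies when $\chi>\log2$.
\end{proof}

\begin{corr}[Dynamic \BV]\label{dynamic}
On \DBV, if $\chi<1$ and $K$ is moderate, then $\E T=\Theta(nK)$. If $\chi\ge1$ and $K\le n^{2/3}$, then $T\ge\exp(cn^{1/8})$ with probability $1-o(1)$.
\end{corr}

\begin{proof}
Take unit weights. Here $\delta_i=\E[1/(1+|\cD\setminus\{i\}|)]$, which tends to $0$ uniformly as $V\to\infty$. By \eqref{drift1},
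\[
\E\Delta Z\le-\P(\cD\ne\emptyset)+\chi\bigl(1+\max_i\delta_i\bigr).
\]
The first claim follows from Theorem \ref{fast} and Remark \ref{rem}(b).

Let $\chi\ge1$. Jensen's inequality gives $\delta_i\ge1/(1+2V)$, and $nv_*\ge1-C/n$. So \eqref{drift1} yields
\[
\E\Delta Z\ge\frac1{1+2V}-\frac{C(1+Z)}n .
\]
If $K\le n^{1/4}$, take $\lambda=\mu=\beta/K^2$ and $z=\beta n/K$. We have $1/(1+2V)+\lambda V\ge\sqrt\lambda/3=\sqrt\beta/(3K)$, while the negative terms in \eqref{slowcond} total $O(\beta/K+1/n)$. So \eqref{slowcond} holds for a small constant $\beta$, and $\mu z\ge\beta^2n^{1/4}$.

If $n^{1/4}<K\le n^{2/3}$, take $\lambda=0$, $\mu=1/(8K)$ and $z=Kn^{1/8}$. When $Z\le z$ we have $V\le\chi+n^{1/8}$ and $Z/n\le n^{-5/24}$. Hence $\E\Delta Z\ge n^{-1/8}/4\ge\mu V$, and $\mu z=n^{1/8}/8$. In both cases Theorem \ref{slow} gives the result.
\end{proof}

For polynomial $K>n^{2/3}$, Remark \ref{rem}(b) gives $T\ge cn^{5/3}$ with probability $1-o(1)$. So no polynomial $K$ achieves $O(n\log n)$ on \DBV\ with the standard borders, contrary to the conjecture in \cite{FKLS}.

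\begin{corr}[Monotone functions]\label{monotone}
Let $\chi_*=0.639\ldots$ be the solution of $2\chi=1+e^{-2\chi}$. If $\chi<\chi_*$ and $K$ is moderate, then $\E T=O(nK)$ for every sequence of strictly monotone functions, even one chosen adaptively. If $\chi>\chi_*$, there is an adaptive sequence for which $\P(T\le e^{cn/K})\le Ce^{-cn/K}$ for every $K$.
\end{corr}

\begin{proof}
Take unit weights. If $|\cD|\ge6$, Lemma \ref{influence} shows that $\sum_{\cD}\omega_iI_i$ is at least $\frac12$, and at least $1$ when $\cD\cap\cT=\emptyset$. Since $\P(\cD\cap\cT=\emptyset)=(1-2v_*)^{|\cT|}$, equation \eqref{drift2} gives
\[
\E\Delta Z\le\chi-\tfrac12(1+e^{-2\chi})+\P(|\cD|<6)+O(1/n),
\]
and Theorem \ref{fast} applies for $\chi<\chi_*$.

For the converse, let $f_t$ be lexicographic with the positions in $\cT$ placed first. Then $\E\sum_\cD\omega_iI_i\le\frac12(1+(1-2v_*)^{|\cT|})$. Hence $\E\Delta Z\ge\chi-\frac12(1+e^{-2\chi})-C(1+Z)/n$, and Remark \ref{rem}(a) applies.
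\end{proof}

\section{The runtime on \OM}\label{onemax}

In this section $f_t=\OM$, $\chi=1$, all weights equal $1$, and $C_0\log n\le K\le\sqrt n$. Thus $\eps=1/n\le1/K^2$ and $V\ge1/2$. We can now state our main result.

\begin{thm}\label{main}
There is a constant $C_0$ such that, uniformly for $C_0\log n\le K\le\sqrt n$, the cGA with the standard borders satisfies
\[
\E T=\Theta\bigl(n\sqrt K+n\log n\bigr)
\]
on \OM. Moreover $T\ge cn\sqrt K$ with probability $1-o(1)$.
\end{thm}

\noindent One part of the lower bound is known, and we quote it.

\begin{thm}[Sudholt and Witt {\cite[Theorem 5 of the preprint]{SW}}]\label{SWthm}
For $\chi=1$ and $K$ at most polynomial in $n$, the expected runtime on \OM\ is $\Omega(K\sqrt n+n\log n)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{lower} below gives $T\ge cn\sqrt K$ with probability $1-o(1)$. Together with Theorem \ref{SWthm}, this proves the lower bound.

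By Proposition \ref{upper}, the process reaches $Z\le Cn\log K$ in expected time $O(n\sqrt K)$. By \eqref{Zdrift} below, the hypothesis of Theorem \ref{fast} holds. That theorem, with $B=\lfloor K^{1/3}\rfloor$, bounds the remaining expected time by $O(nK^{1/3}\log K+n\log n)$. This proves the upper bound.
\end{proof}

It remains to prove the two propositions. We first show that all bits have nearly the same bias. Let $S_i=\sum_{k\ne i}(x_k-y_k)$. By symmetry and Fourier inversion,
\[
\delta_i=\P(S_i\in\{0,1\})=\frac1{2\pi}\int_{-\pi}^{\pi}(1+\cos u)\prod_{k\ne i}\bigl(1-2v_k(1-\cos u)\bigr)\,du .
\]
Let $\bar\delta$ be the same integral with the product taken over all $k$.

\begin{lem}\label{common}
We have $c\le\bar\delta\sqrt{1+V}\le C$, $\ 0\le\delta_i-\bar\delta\le C\bar\delta v_i/(1+V)$, and $\delta_i\le1-c$.
\end{lem}

\begin{proof}
The $k$th factor is non-negative and at most $e^{-2v_k(1-\cos u)}$. For $|u|\le\pi/2$ it is at least $4^{-v_ku^2}$. These bounds give the first claim. The difference $\delta_i-\bar\delta$ is obtained by replacing $1+\cos u$ with $2v_i\sin^2u$ in the integral for $\delta_i$. It is therefore non-negative and at most $Cv_i(1+V)^{-3/2}$. Finally $\delta_i\le\frac12(1+\P(S_i=0))$, and $\P(S_i=0)\le\frac1{2\pi}\int_{-\pi}^\pi e^{-(1-\cos u)}du<1$ because $V-v_i\ge\frac12$.
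\end{proof}

In particular, \eqref{drift1} gives
\begin{equation}\label{Zdrift}
\E\Delta Z\le2-c\sqrt V .
\end{equation}
Both halves of Theorem \ref{main} rest on the next lower bound for $V$. Selection translates $\log(p_i/(1-p_i))$ at the speed $2\bar\delta/K$, nearly the same for every bit. We follow a test function that moves at this speed, so that the unknown history of $\bar\delta$ cancels.

\begin{prop}\label{variance}
Let $\tau\ge1$, and let $z\le nK$ satisfy $\eps z\ge C\log K$. From any initial state, the following holds with probability at least $1-C\tau^3e^{-c\eps z}$: we have $V_t\ge c\eps z$ at every time $t\le\tau$ such that
\[
\min_{s<t}Z_s\ge z\qquad\text{and}\qquad\sum_{s<t}\bar\delta_s\ge K\log K .
\]
If the initial state is uniform, the second condition on $t$ can be omitted.
\end{prop}

\begin{proof}
\emph{The test function.} For $b\in[2/K,1]$ and $p\in[0,1]$, put
\[
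D=p+b(1-p),\qquad g=\frac pD,\qquad\varphi_b(p)=g(1-g)=\frac{bp(1-p)}{D^2},\qquad N(b)=\sum_i\varphi_b(p_i).
\]
Since $D\ge b$, we have $V\ge bN(b)$. Differentiation gives
\begin{equation}\label{derivs}
\varphi_b'=\frac{(1-2g)b}{D^2},\quad|\varphi_b''|\le\frac4{D^2},\quad\partial_{\log b}\varphi_b=-(1-2g)\varphi_b,\quad|\partial^2_{\log b}\varphi_b|\le\varphi_b .
\end{equation}
If $i\notin\cB$, then $p_i$ and $b$ both lie in $[1/K,1]$. Using $D\le p_i+b$, we get $\varphi_b(p_i)\ge(1-p_i)/(4K)\ge\eps d_i/4$. If $i\in\cB$, then $D\le2b$ and $\varphi_b(p_i)\ge\eps/(8b)$. Therefore
\begin{equation}\label{Nlower}
N(b)\ge\frac\eps4\sum_{i\notin\cB}d_i,\qquad N(2/K)\ge\frac{\eps Z}{16}.
\end{equation}

\emph{One iteration.} Put $\lambda=2\bar\delta/K$ and $b'=be^\lambda$, and suppose that $b'\le1$. In this paragraph $\varphi$, $g$ and $D$ are taken with parameter $b'$ and evaluated at $p_i$. We write $p_i^+$ for the next value of $p_i$. A move of size $1/K$ reduces $D$ by at most a factor $2$. So Taylor's formula and \eqref{derivs} give
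\[
\E\varphi_{b'}(p_i^+)-\varphi\ge\frac{2\delta_i}K(1-2g)\varphi-\frac{16\varphi}{K^2b'}+e_i .
\]
Here $e_i$ accounts for the truncation, and vanishes away from the borders. For $i\in\cT$ it equals $-v_*(1+\delta_i)\varphi'/K\ge0$. For $i\in\cB$ it equals $v_*(1-\delta_i)\varphi'/K$. This is at least $c\eps/(Kb')$, by Lemma \ref{common} and because $\varphi'\ge1/(8b')$ at the bottom border. Taylor's formula in $\log b$ gives
\[
\varphi_b(p_i)\le\bigl(1+\lambda(1-2g)+\lambda^2\bigr)\varphi .
\]
On subtracting, the first-order terms cancel up to $\frac2K(\delta_i-\bar\delta)(1-2g)\varphi$. By Lemma \ref{common}, the absolute values of these errors sum to at most $C_1\lambda$, for a constant $C_1$.

The change in $\varphi_{b'}(p_i)$ is at most $a_i=4b'/(KD^2)\le2$, and $\sum_iv_ia_i^2\le16N(b')/(K^2b')$. Also $N(b')\le2N(b)$. Now let the parameter evolve by $b_{t+1}=b_te^{2\bar\delta_t/K}$ from a starting time $t_0$. Put $N_t=N(b_t)$, evaluated in the state at time $t$, and
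\[
X_t=N_t+C_1\log(b_t/b_{t_0}).
\]
As long as $b_{t+1}\le1$, Lemma \ref{fluct} yields
\begin{equation}\label{onestep}
\log\E e^{-\Delta X_t/2}\le\frac{CN_t-cK\eps|\cB_t|}{K^2b_{t+1}} .
\end{equation}

Suppose that $Z_t\ge z$, and let $c_1\le1/16$ be a small constant. If $N_t\le c_1\eps z$, then \eqref{Nlower} shows that the bits outside $\cB_t$ contribute at most $z/4$ to $Z_t$. Hence $K|\cB_t|\ge z/2$, and the right side of \eqref{onestep} is negative. If $N_t>c_1\eps z$, that side is at most $N_t/4$, because $K^2b_{t+1}\ge2K$. In either case
\begin{equation}\label{recursion}
\E\bigl[e^{-X_{t+1}/2}\bigm|\text{the past}\bigr]\le e^{-X_t/2}+e^{-c_1\eps z/4}.
\end{equation}

\emph{Choice of the start.} We use the starts $b_{t_0}=2/K$ for each $t_0<\tau$. For the uniform state we also use $t_0=0$ with $b_0=2^{-k}\in[2/K,1]$. In every case $Z_{t_0}\ge z$ implies $X_{t_0}\ge c_1\eps z$. For the first kind this is \eqref{Nlower}, and for the second $N_0\ge n/(2K)\ge\eps z/2$.

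Fix a start and a time $t\in(t_0,\tau]$. Let $\mathcal E_t$ be the event that $b_t\le1$ and $Z_s\ge z$ for $t_0\le s<t$. It is determined at time $t-1$, so iterating \eqref{recursion} gives
\[
\E[e^{-X_t/2};\mathcal E_t]\le(\tau+1)e^{-c_1\eps z/4}.
\]
If $b_t\in[\frac12,1]$ and $V_t<c_1\eps z/16$, then $X_t\le2V_t+C_1\log K\le c_1\eps z/4$. By Markov's inequality, this happens together with $\mathcal E_t$ with probability at most $(\tau+1)e^{-c_1\eps z/8}$. We take a union bound over $t$ and all starts.

It remains to find, for each $t$ in the statement, a start with $b_t\in[\frac12,1]$. Let $\Lambda=\sum_{s<t}2\bar\delta_s/K$. If $e^\Lambda\ge K/4$, which holds when $\sum_{s<t}\bar\delta_s\ge K\log K$, take the last $t_0$ for which the start $2/K$ gives $b_t\ge\frac12$. Then $b_t\le\frac12e^{2/K}\le1$. If $e^\Lambda<K/4$ and the initial state is uniform, one of the starts $b_0=2^{-k}$ works. For that state the time $t=0$ is trivial.
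\end{proof}

A large variance forces fast progress through \eqref{Zdrift}. This gives the upper bound.

\begin{prop}\label{upper}
The expected time until $Z\le Cn\log K$ is $O(n\sqrt K)$.
\end{prop}

\begin{proof}
Let $z\le nK$ satisfy $\eps z\ge C\log K$ with $C$ large. Start from $Z\le2z$, and let $\sigma$ be the first time at which $Z<z$. Its mean is finite, since the chain is finite and can reach $Z=0$ from every state. By \eqref{Zdrift},
\begin{equation}\label{sumroot}
c\,\E\sum_{t<\sigma}\sqrt{V_t}\le2z+2\,\E\sigma .
\end{equation}
Divide time into windows of length $2\tau$, where $\tau=\lceil K^2\rceil$. The event of Proposition \ref{variance} holds for each window with conditional probability at least $\frac12$. Consider a window on which it holds and which ends before $\sigma$. If $\sum\bar\delta_t\ge K\log K$ over its first half, then $V_t\ge c\eps z$ throughout its second half. Otherwise Lemma \ref{common} and the Cauchy--Schwarz inequality show that, over the first half,
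\[
\sum\sqrt{V_t}\ge c\sum\frac1{\bar\delta_t}\ge\frac{c\tau^2}{K\log K}\ge c\tau\sqrt{\eps z},
\]
since $\eps z\le K$. In both cases the window contributes at least $c\tau\sqrt{\eps z}$ to the sum in \eqref{sumroot}.

Of the windows begun before $\sigma$, at most one is unfinished at $\sigma$. Counting windows therefore gives
\[
\E\sigma\le4\tau+\frac{C(z+\E\sigma)}{\sqrt{\eps z}} .
\]
Since $\eps z$ is large, $\E\sigma\le C(K^2+\sqrt{nz})$. We apply this with $z=nK/4,\,nK/8,\dots$, for as long as $\eps z\ge C\log K$. The total is $O(K^2\log K+n\sqrt K)=O(n\sqrt K)$.
\end{proof}

A large variance also makes the bias small, so that few bits escape from the bottom border. This gives the lower bound.

\begin{prop}\label{lower}
With probability $1-o(1)$ we have $T\ge cn\sqrt K$.
\end{prop}

\begin{proof}
Let $A$ and $A'$ be large constants, chosen in that order. Put $t_1=\lceil32K^2/A\rceil$ and $a_*=A'/\sqrt K$.

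We first show that $V_t\ge n/8$ for all $t\le t_1$, with probability $1-o(1)$. While $V\ge n/8$, Lemma \ref{common} gives $\delta_i\le C/K$. Hence
\[
\E\Delta V\ge-V\Bigl(\frac2{K^2}+\frac{2\max_i\delta_i}K\Bigr)\ge-\frac{Cn}{K^2},\qquad\operatorname{Var}\Delta V\le\frac n{K^2}.
\]
For large $A$, the accumulated drift up to $t_1$ is at least $-n/16$, and the accumulated variance is $O(n)$. As $V_0=n/4$, Doob's inequality proves the claim. We also take $A$ so large that $V\ge n/8$ implies $\delta_i\le A/(8K)$.

Define
\[
\frac1{a_t}=\max\Bigl\{\frac1{a_*},\ \frac KA-\frac t{32K}\Bigr\},\qquad G_t=\sum_i\bigl(e^{-a_tj_i}-e^{-3a_tL/4}\bigr)^+ .
\]
Then $G_0\ge\beta n$ for a constant $\beta=\beta(A)>0$. The sequence $a_t$ increases from $A/K$, equals $a_*\le1$ for $t\ge t_1$, and satisfies $a_{t+1}-a_t\le a_{t+1}^2/(32K)$.

Write $a=a_{t+1}$ and suppose that
\begin{equation}\label{smallbias}
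\max_i\delta_i\le a/8 .
\end{equation}
For $1\le j_i<3L/4$ we have $v_i\ge j_i/(8K)$, and so
\[
\E e^{-a\Delta j_i}=1+2v_i(\cosh a-1-\delta_i\sinh a)\ge1+\frac{j_ia^2}{16K}\ge e^{(a-a_t)j_i}.
\]
The term of such a bit in $G$ thus has non-negative drift. The same is trivially true if $j_i\ge3L/4$. A bit in $\cB$ has drift at least $-2\eps a_*$. Under \eqref{smallbias} we therefore have $\E\Delta G\ge-2a_*$, and Lemma \ref{fluct} gives $\operatorname{Var}\Delta G\le a_*^2n$.

Let $\tau=\lfloor\beta n/(8a_*)\rfloor$. Up to time $\tau$ the accumulated variance is at most $a_*n^2=o(n^2)$. By Doob's inequality, with probability $1-o(1)$ we have $G_t\ge\beta n/2$ at every $t\le\tau$ such that \eqref{smallbias} held at all earlier times. Note that $G_t\ge\beta n/2$ implies $Z_t\ge z:=\beta nL/8$.

Apply Proposition \ref{variance} from the uniform state, with these values of $z$ and $\tau$. Since $\eps z\ge\beta K/16$, its failure probability is $o(1)$ if $C_0$ is large. Choose $A'$ so that its conclusion $V_t\ge c\eps z$ implies $\delta_i\le a_*/8$.

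On the intersection of the three events above, induction on $t$ gives both \eqref{smallbias} and $Z_t\ge z$ for all $t\le\tau$. Here \eqref{smallbias} comes from $V_t\ge n/8$ when $t\le t_1$, and from Proposition \ref{variance} afterwards. When $Z\ge z$, an iteration samples the optimum with probability at most $2e^{-z/K}\le2e^{-cn}$. Thus $T>\tau\ge cn\sqrt K$ with probability $1-o(1)$.
\end{proof}

\section{Discussion}\label{discussion}

We have determined the order of the runtime on \OM\ for $C\log n\le K\le\sqrt n$. In this range genetic drift costs an additive term of order $n\sqrt K$, and a logarithmic $K$ is optimal up to constant factors.

The thresholds of Section \ref{criteria} show that the borders need more care than \OM\ suggests. The top border produces about $\chi$ wrong moves per iteration, while a lexicographic comparison guarantees only one correct move. On \DBV\ these balance to first order at $\chi=1$, and the second-order term has the wrong sign. The choice $\chi=\frac12$ is below all three thresholds. With $K=C\log n$ it gives $O(n\log n)$ on every strictly monotone function.

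Several cases are not covered. We do not treat \OM\ for $K<C\log n$ or for $\sqrt n<K<C\sqrt n\log n$. We leave open the critical values $\chi=\log2$ and $\chi=\chi_*$. For a monotone function that does not change over time, our results only place the worst-case threshold in $[\chi_*,\log2]$. It would also be interesting to know whether the argument of Proposition \ref{variance} can sharpen the bounds of \cite{DLN,WittUMDA} for the UMDA.

\appendix

\section{Proof of Theorem \ref{fast}}\label{appA}

When $V$ is bounded, $Z$ can have positive drift because bits leave the top border. We first modify $Z$ to remove this effect. We then add a reward for leaving the bottom border, and finally apply variable drift. Constants may depend on $\chi$, $\eta$ and $V_0$, but not on $B$. Put
\[
Y_1=16KV_0,\qquad V_1=\chi+32V_0,\qquad\delta_0=16^{-V_1}.
\]
Call a bit \emph{wrong} if $j_i<L/2$. Let $m$ be the number of wrong bits, and let $\sigma$ be the sum of $v_i\delta_i$ over them.

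\medskip\noindent\emph{Step 1: the top border.} Define
\[
\psi(d)=\frac2{\delta_0}\log\frac{1+e^{\delta_0(d-L/2)}}{1+e^{-\delta_0L/2}},\qquad\rho(d)=d-\psi(d).
\]
Set $S=\sum_iw_i\psi(d_i)$ and $Y=\sum_iw_i\rho(d_i)$, so that $Z=S+Y$. The function $\rho$ is concave and $1$-Lipschitz, vanishes at $0$ and $L$, and satisfies $\rho(L/2)\ge L/4$. Hence $\frac12\min\{d_i,j_i\}\le\rho(d_i)\le\min\{d_i,j_i\}$, which gives
\begin{equation}\label{YV}
\frac Y{8K}\le V\le\chi+\frac{2Y}K .
\end{equation}
Thus $Y\ge Y_1/2$ implies $V\ge V_0$. Also $Y<Y_1$ implies $V\le V_1$, and then every $\delta_i\ge\delta_0$ by \eqref{bias}.

We have $0\le\psi''\le\delta_0\psi'$, so consecutive increments of $\psi$ have ratio at most $e^{\delta_0}$. If $\delta_i\ge\delta_0$, then $(1-\delta_i)e^{\delta_0}\le1$. For $i\notin\cT$ it follows that
\[
\E\Delta\psi(d_i)\le-v_i\delta_i\bigl(\psi(d_i)-\psi(d_i-1)\bigr).
\]
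The increment on the right is at least $1$ for wrong bits. For $i\in\cT$ the drift is at most $\eps\psi(1)\le C\eps e^{-cK}$. Therefore
\begin{equation}\label{Sdrift}
\E\Delta S\le-\sigma+Ce^{-cK}\qquad\text{if }Y<Y_1 .
\end{equation}
By \eqref{drift1}, we always have $\E\Delta Z\le4\chi-2\sigma$. A convex combination of this bound and the hypothesis gives
\begin{equation}\label{Zbig}
\E\Delta Z\le-\tfrac34\eta-c\sigma\qquad\text{if }Y\ge Y_1/2 .
\end{equation}

For a small constant $\alpha\in(0,1]$, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(u)=\min\{1,e^{\alpha(u-Y_1)}\}$. Put $\Psi_0=S+\Phi(Y)\le Z$. Then
\[
\E\Delta\Psi_0=(1-\Phi'(Y))\,\E\Delta S+\Phi'(Y)\,\E\Delta Z+\mathcal R,
\]
where $\mathcal R$ is the mean Taylor remainder of $\Phi$. We claim that $\mathcal R\le C\alpha\Phi'(Y)$. We use $0\le\Phi''\le\alpha\Phi'$, $|\Delta Y|\le2|\cD|$ and $\E e^{u|\cD|}\le\exp(2V(e^u-1))$. If $Y\le2Y_1$, then $V$ is bounded by \eqref{YV}, and
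\[
\mathcal R\le\alpha\Phi'(Y)\,\E\bigl[(\Delta Y)^2e^{|\Delta Y|}\bigr]\le C\alpha\Phi'(Y).
\]
If $Y>2Y_1$, then $\Phi'(Y)=1$, and \eqref{YV} gives
\[
\mathcal R\le\tfrac\alpha2\,\E\bigl[((2|\cD|-Y/2)^+)^2\bigr]\le\alpha e^{-Y/2+13V}\le C\alpha .
\]
Fix $\alpha$ so that $\mathcal R\le\eta\Phi'(Y)/4$. For $Y<Y_1/2$ we have $\Phi'(Y)\le e^{-cK}$. Combining this with \eqref{Sdrift} and \eqref{Zbig}, we obtain a constant $c_1>0$ such that, in every state,
\begin{equation}\label{Psi0}
\E\Delta\Psi_0\le-c_1\sigma-\tfrac\eta2\mathbf 1\{Y\ge Y_1\}+Ce^{-cK}.
\end{equation}
For $d\le L/2$, convexity gives $\psi(d)\le Cd/L\le C\rho(d)/L$. Also $\Phi(Y_1)\le1/\alpha$. Hence
\begin{equation}\label{Psisize}
\Psi_0\le2Lm+C\qquad\text{if }Y<Y_1 .
\end{equation}

\medskip\noindent\emph{Step 2: the bottom border.} Let $B_0$ be an integer exceeding $104$, $2/\delta_0$ and $\chi$. For an integer $B\in[B_0,\sqrt K]$, put $M=KB$ and $\ell=L/2-B$, and define
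\[
r(j)=\frac{Lj}{B+j}-2j=\frac{2j(\ell-j)}{B+j},\qquad Q=\sum_ir(j_i)^+,\qquad H=M(1-e^{-Q/M}).
\]
The increments of $r$ are $r(j+1)-r(j)=\gamma_j-2$, where
\[
\gamma_j=\frac{LB}{(B+j)(B+j+1)},\qquad\gamma_{j-1}\le\Bigl(1+\frac3{B+j}\Bigr)\gamma_j .
\]
Let $\mathcal I=\{i:1\le j_i<\ell\}$, $U=\sum_{\mathcal I}v_i$ and $\Gamma=|\cB|v_*\gamma_0$. Bits outside $\mathcal I\cup\cB$ contribute nothing to $Q$, so
\[
\Delta Q\ge X:=\sum_{i\in\mathcal I\cup\cB}\Delta r(j_i).
\]
By \eqref{bias}, and since $\gamma_0\ge4$,
\[
\E X\ge\frac\Gamma2+\sum_{i\in\mathcal I}v_i\gamma_{j_i}\Bigl(2\delta_i-\frac3{B+j_i}\Bigr)-4\sigma .
\]
The summands of $X$ are bounded by $2\gamma_{j_i}+2\le M$ on $\mathcal I$, and by $\gamma_0$ on $\cB$. Also $\gamma_j/M\le(B+j)^{-2}$. Lemma \ref{fluct} with $\theta=-1/M$ therefore gives
\begin{equation}\label{Hdrift}
\E\Delta H\ge Me^{-Q/M}\bigl(1-e^{-R/M}\bigr),
\end{equation}
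where
\[
R=\frac\Gamma4+\sum_{i\in\mathcal I}v_i\gamma_{j_i}\Bigl(2\delta_i-\frac4{B+j_i}\Bigr)-4\sigma-\frac{104\,U}M .
\]

We first derive a bound valid in every state. For $i\in\mathcal I$ and $j=j_i$ we have $r(j)\ge1$ and $v_i\le2j/K$, so
\[
\frac{v_i\gamma_j}{B+j}\le\frac{2jB}{(B+j)^3}\le\frac{Cr(j)}M .
\]
For $j\le\ell/2$, the last inequality follows from $r(j)\ge jL/(4(B+j))$. For $j>\ell/2$, it follows from $r(j)\ge1$ and $B^2\le K$. As $U\le Q$, we get $R\ge-CQ/M-4\sigma$. If $4\sigma\le M$, then \eqref{Hdrift} gives
\[
\E\Delta H\ge-e\,(CQ/M+4\sigma)\,e^{-Q/(2M)}.
\]
If $4\sigma>M$, then trivially $\Delta H\ge-M\ge-4\sigma$. In both cases
\begin{equation}\label{Hbig}
\E\Delta H\ge-C(1+\sigma).
\end{equation}

Now suppose that $Y<Y_1$. Then $\delta_i\ge\delta_0\ge2/B$ and $U\le\sigma/\delta_0$, so $R\ge\Gamma/4-5\sigma$. Both $\Gamma/4$ and $5\sigma$ are at most $M$. The inequality $1-e^{-a+b}\ge a/2-2b$, for $a,b\in[0,1]$, gives
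\begin{equation}\label{Hsmall}
\E\Delta H\ge\tfrac18e^{-Q/M}\Gamma-10\sigma\qquad\text{if }Y<Y_1 .
\end{equation}
In this region we also have
\begin{equation}\label{gain}
\sigma+e^{-Q/M}\Gamma\ge c\min\Bigl\{\frac{B^2}K,\ \frac{\eps Lm}B\Bigr\}.
\end{equation}
To see this, note that every wrong bit has $v_i\ge j_i/(4K)$, and that $r(j)\le Kj/B$. If $Q\ge M$, these give $\sigma\ge\delta_0U\ge\delta_0B^2/(4K)$. If $Q<M$, each bit in $\cB$ contributes at least $c\eps L/B$ to $e^{-Q/M}\Gamma$. Each other wrong bit contributes at least $\delta_0/(4K)\ge c\eps L$ to $\sigma$, because $K^2\le n$.

\medskip\noindent\emph{Step 3: variable drift.} Let $H$ and $H_0$ be the functionals of Step 2 with parameters $B$ and $B_0$. For a small constant $\kappa\le\frac12$, put
\[
\Psi=\Psi_0-\kappa(H+H_0),\qquad h(u)=\max_{\beta\in\{B_0,B\}}\min\Bigl\{\frac{\beta^2}K,\ \frac{\eps\max\{u,1\}}\beta\Bigr\}\le1 .
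\]
For wrong bits $r(j_i)\le L-2j_i\le\psi(d_i)$. Hence $H,H_0\le S$ and $0\le\Psi\le Z$.

Let $\mathcal A$ be the set of states with $Y<Y_1$ and $m=0$. If $Y\ge Y_1$, then \eqref{Psi0} and \eqref{Hbig} give $\E\Delta\Psi\le-\eta/4$. If $Y<Y_1$ and $m\ge1$, then \eqref{Psi0}, \eqref{Hsmall} and \eqref{gain} give
\[
\E\Delta\Psi\le-c\,h(Lm)+Ce^{-cK}.
\]
Since $h(Lm)\ge c/n$, the last term is absorbed when $C_0$ is large. In view of \eqref{Psisize}, we conclude that $\E\Delta\Psi\le-c\,h(\Psi)$ outside $\mathcal A$.

The function $F(u)=\int_0^udu'/h(u')$ is increasing and concave. So $\E\Delta F(\Psi)\le-c$ outside $\mathcal A$, and the expected time to reach $\mathcal A$ is at most $CF(Z_0)$. Splitting the integral at $1$, $B_0^3/(\eps K)$ and $B^3/(\eps K)$ gives
\[
F(Z_0)\le C\Bigl(n\log n+nB\log K+\frac{Z_0K}{B^2}\Bigr).
\]

In $\mathcal A$, every $p_i$ is at least $\frac12$ and $Z\le2Y_1$. Thus $\sum_i(1-p_i)\le C$, and the next iteration samples the optimum with probability at least $c$. If it does not, the next state has $Z\le2Y_1+2n\le Cn$, and we repeat the argument. The expected number of repetitions is bounded, which proves the theorem. \qed

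\section{Proof of Theorem \ref{slow}}\label{appB}

Put $G=Z+\lambda\sum_id_i^2$, so that $Z\le G\le(e^\chi+1)\sum_id_i$. Away from the borders, $\E\Delta(d_i^2)=2v_i-4d_iv_i\delta_i$. This drift is non-negative on $\cT$ and at least $-4Lv_*$ on $\cB$. Since $\sum_i2v_i\delta_i\le1$, we obtain
\[
\E\Delta\sum_id_i^2\ge2V-2\chi-2L-4L\chi\ge2V-(2+6\chi)K .
\]
Hence \eqref{slowcond} gives $\E\Delta G\ge\mu V$ whenever $G\le z$. By \eqref{drift1}, we have $\E\Delta G\ge-C$ in every state.

Each bit changes $G$ by at most $e^\chi+2$. Let $\theta=c\mu$ with $c$ small. Lemma \ref{fluct} gives
\[
\log\E e^{-\theta\Delta G}\le-\theta\,\E\Delta G+C\theta^2V .
\]
The right side is at most $0$ when $G\le z$. In every state it is at most $C+\theta G/2$, because $V\le\chi+G/K$. Therefore
\[
\E e^{-\theta G_{t+1}}\le\E e^{-\theta G_t}+Ce^{-\theta z/2}.
\]
As $G_0\ge nL/2\ge z$, it follows that $\E e^{-\theta G_t}\le C(t+1)e^{-\theta z/2}$.

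Finally, an iteration samples the optimum with conditional probability at most
\[
2\prod_ip_i\le2\exp\Bigl(-\frac1K\sum_id_i\Bigr)\le2e^{-\theta G},
\]
since $\theta\le c/K$. Summing over the first $t$ iterations completes the proof. \qed

\end{document}
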